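# Sampling without writing: local access to huge multi-parametric combinatorial structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** A combinatorial sampler can be tuned in time polynomial in the length of its specification and the logarithm of the target size. Running it takes time at least linear in the size. We remove this exponential gap for context-free specifications. Our samplers never write the random object. They answer queries about it (the $i$-th node or letter, parents, children, common ancestors, pattern counts in prefixes and subtrees), and all answers describe a single object with exactly the prescribed distribution.

For Boltzmann distributions, the cost of a query is polynomial in the length of the specification and the logarithm of the size, for any number of parameters. For uniform objects with exactly prescribed parameter values, the cost is polylogarithmic for every fixed well-founded specification, with no irreducibility or aperiodicity assumption. It is also polynomial in the length of the specification for sufficiently large regular targets, although exact-parameter sampling is intractable in general. The main tool is a tree contraction performed on node counts alone, before any tree exists.

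## 1. Introduction

Large random structures are used to test programs, to simulate physical and biological models, and to explore asymptotic conjectures. Their user often looks at only a small part of them. A lazy program follows a few paths of its input, and an experiment records a few depths or subtree statistics. Existing general-purpose samplers nevertheless build the whole object first.

The cost of doing so has decreased steadily. The recursive method [NW78, FZV94] tabulates counting sequences up to the target size. Boltzmann samplers [DFLS04] replace the tables with values of generating functions, at the price of a fluctuating size. Linear time at exact size was reached by Devroye [Dev12] for simple varieties of trees, and by Sportiello [Spo21] for irreducible context-free specifications. Recently Bodini and Durand [BD26] extended it to all fixed well-founded context-free specifications. Their sampler draws a summary of the object in polylogarithmic time and then expands it in linear time.

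Less is known when several parameters are controlled. Under connectivity assumptions, Bodini and Ponty [BP10] obtain exact frequencies of $k$ letters at approximate size $n$ in time $O(n^{1+k/2})$. Bendkowski, Bodini and Dovgal [BBD20] show that any number of parameters can be tuned in expectation by convex optimisation, at a cost polynomial in the length of the specification and in $\log n$. They also prove that exact-parameter sampling admits no polynomial algorithm unless $\mathrm{NP}=\mathrm{RP}$. One can therefore tune a sampler for objects with $10^{100}$ nodes, but not use it.

The natural way around this obstacle is to generate an object on demand. This idea goes back to Goldreich, Goldwasser and Nussboim [GGN10]. Biswas, Rubinfeld and Yodpinyanee [BRY20] implemented it for Dyck paths, and hence for unconstrained plane trees. Biswas, Pyne and Rubinfeld [BPR22] studied it for random walks on graphs. To our knowledge, no such algorithm was known for general specifications.

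In the present paper we give such an algorithm. Let $L$ be the length of the specification and $N$ the number of nodes. We provide exact local access to the following distributions.

- **Prescribed rule counts** (Theorem 9). For a uniform object using each rule a prescribed number of times, the cost is $\mathrm{poly}(L,\log N)$, with no assumption on the specification.
- **Boltzmann distributions** (Theorem 10). The cost is $\mathrm{poly}(L,\log N)$, for any number of parameters. Sampling thus obeys the same kind of bound as tuning.
- **Exact parameters, fixed specification** (Theorem 11). The cost is $(\log N)^{O(1)}$ for every well-founded specification and every attainable target.
- **Exact parameters, large targets** (Theorem 13). The cost is $\mathrm{poly}(L,\log N)$ for any number of parameters, provided the target is regular and exceeds a threshold with polynomially many digits.

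The first result is the core of the paper, and the other three reduce to it. We run the rake-and-compress contraction of Miller and Reif [MR85] on a random tree of which only the node counts are known. This reveals how the nodes are distributed among Horton–Strahler orders. Given that information, the tree falls apart into logarithmically many independent words, which can be queried separately. Strahler orders are a known means of reducing the depth of grammars, see [ELS14]. Drawing counts first and arranging them afterwards is also the strategy of [Dev12, BD26].

Our bounds are theoretical, and we have not optimised their exponents. We do not treat Pólya or labelled operators.

Section 2 sets up the model and three basic tools. Section 3 develops the contraction, and Section 4 turns it into a query algorithm. Section 5 explains how to draw the rule counts. Section 6 gives applications.

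## 2. Implicit random sampling

### 2.1. Specifications and profiles

A *specification* has $m$ classes, among them a root class $A_0$, and $R$ rules

$$\rho:\quad A_\rho\to \mathcal Z_1^{a_{\rho,1}}\cdots\mathcal Z_k^{a_{\rho,k}}\times B_{\rho,1}\times\cdots\times B_{\rho,d_\rho}.$$

Its *objects* are the finite derivation trees with root of class $A_0$. We write $L\ge2$ for its bit length. Arities $d_\rho$ are bounded by a constant $d$, on which the degrees of our polynomials may depend. Auxiliary classes reduce any specification to $d=2$, and sequences are expressed by recursion.

The *profile* of a tree is the vector $r=(r_\rho)$ counting the uses of each rule. Its *composition* is $\sum_\rho r_\rho a_\rho\in\mathbb N^k$. If $s_{\rho C}$ is the number of children of class $C$ in rule $\rho$, then every profile satisfies

$$n_C(r):=\sum_{\rho:\,A_\rho=C}r_\rho=\mathbf 1_{C=A_0}+\sum_\rho s_{\rho C}\,r_\rho\qquad\text{for all } C.\tag{1}$$

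The Boltzmann distribution at $z$ gives a tree probability proportional to $\prod_\rho (z^{a_\rho})^{r_\rho}$. Both this distribution and the uniform distribution on a given composition are uniform conditionally on the profile.

### 2.2. Local access

**Definition 1** (Local access). Nodes are named by their preorder ranks. The admissible queries ask for:

1. the rule, the parent and the children of a node $v$, or the lowest common ancestor of two nodes;
2. the profile of the subtree of $v$;
3. for a rule $\rho$ and a position $j$, the number of proper ancestors of $v$ that have rule $\rho$ and contain $v$ in their $j$-th subtree, together with the total profile of their $j'$-th subtrees for each $j'\neq j$.

An algorithm gives *local access* to a distribution in time $T$ if all its answers describe one tree having exactly that distribution, and if its initialisation and each query take expected time at most $T$. Queries may be adaptive, and the expectation is conditional on the past. Time counts bit operations, and randomness consists of fair bits.

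Queries of the third kind give the depth of $v$ and the profile of the nodes preceding $v$. Binary search then finds the $i$-th node with a given rule, or the $i$-th letter of a derived word.

Our trees are functions of a family of random variates, each generated from its own stream of bits. A variate is drawn when first needed and is then stored under a name of polynomial length. The tree therefore does not depend on the queries. It suffices to bound the number of variates a query consults and the expected cost of a fresh one.

### 2.3. Exact variates and random words

Call a real quantity *computable* if it can be approximated within $2^{-p}$ in time polynomial in $p$ and the input length. For instance, $\log x!$ is computable from the binary expansion of $x$: use $p$ terms of Stirling's series if $x\ge p$, and direct evaluation otherwise.

A coin with computable bias can be flipped exactly in expected polynomial time. We compare the bias with a uniform real whose bits are revealed one by one. More than $p$ bits are needed with probability $O(2^{-p})$.

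The next lemma is a standard rejection argument, cf. [Dev86].

**Lemma 2** (Unimodal distributions). *Let $f$ be a unimodal distribution on $\{0,\dots,M\}$ with computable values, where $M$ is given in binary. Suppose an integer $x_0$ in this range, within distance one of a mode, is known. Then $f$ can be sampled exactly in expected polynomial time.*

*Proof.* Split the range into $\{x_0\}$ and the blocks $2^j\le\pm(x-x_0)<2^{j+1}$. On each block, the maximum of $f$ is attained at the point nearest to $x_0$. Bound it by a rational that exceeds it by between $\frac1{2(M+1)}$ and $\frac1{M+1}$. By monotonicity,

$$\sum_j2^jf(x_0\pm2^j)\le2\sum_{y\ge1}f(x_0\pm y).$$

The resulting envelope has mass at most $3$, and rejection sampling applies. ∎

In particular, we can draw binomial and hypergeometric variates. The following construction is the interval splitting of [GGN10].

**Lemma 3** (Random words). *Consider a uniform word with prescribed letter counts, given in binary. The letter counts of any prefix, and the position of the $i$-th occurrence of any letter, can be queried in expected polynomial time.*

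*Proof.* Given the counts in an interval, those in its left half are obtained with one hypergeometric variate per letter. The two halves are then independent uniform words. Splitting recursively, a prefix involves logarithmically many intervals. Occurrences are located by binary search. ∎

### 2.4. Counting forests

Consider distinguishable nodes, each having a class and an ordered list of *slots*. Every slot also has a class. Some classes are *sources*: their nodes are the roots, and no slot has such a class. For every other class $C$, assume that there are as many slots as nodes, say $n_C$. A *forest* is a class-preserving assignment of the non-root nodes to the slots that creates no cycle.

A *frame* chooses one slot $u_C$ for each non-source class with $n_C>0$, in such a way that the map

$$C\mapsto\text{class of the owner of }u_C$$

has no cycle. By the matrix-tree theorem, the number $\mathrm{Fr}$ of frames is a determinant. The same holds when some slots are prescribed or forbidden.

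The following formula is a form of Lagrange–Good inversion, see [BM14, CL16]. We include a short proof.

**Lemma 4** (Counting forests). *The number of forests is $\mathrm{Fr}\cdot\prod_C(n_C-1)!$, the product being over non-source classes with $n_C>0$.*

*Proof.* If all nodes are roots, both sides equal $1$. If there are non-root nodes and each of them owns a slot, then the roots own none, and both sides vanish.

Otherwise, pick a non-root node without slots, of class $A$. Classify the forests by the slot it fills, delete the node and that slot, and use induction. If $n_A\ge2$, each frame survives the deletion of exactly $n_A-1$ slots of class $A$, which turns $(n_A-2)!$ into $(n_A-1)!$. If $n_A=1$, the class $A$ owns no slot, so deleting it does not change the number of frames. ∎

Attach a root with a single slot of class $A_0$ above a derivation tree, and forget the identities of the nodes. We find that the number of objects with a profile $r$ satisfying (1) is

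$$t(r)=\mathrm{Fr}(r)\,\frac{\prod_{C:\,n_C>0}(n_C-1)!}{\prod_\rho r_\rho!}.\tag{2}$$

For a given support of $r$, the function $\mathrm{Fr}(r)$ is a polynomial of degree at most $m$ with non-negative integer coefficients. In particular, $t(r)>0$ can be tested in polynomial time.

## 3. Tree contraction on counts

From now on a forest is an ordered list of plane trees whose nodes carry *sorts*. A sort determines a class and a list of slot classes, called its *shape*. The *census* of a forest is its number of nodes of each sort. A forest is called *uniform* if it is uniformly distributed given its census. Labelling the nodes of each sort at random and forgetting the order of the roots gives a uniform forest in the sense of Section 2.4.

### 3.1. Elementary moves

We use three deterministic moves $\varphi\mapsto\varphi'$. None of them deletes a root.

**Renaming.** Each sort is replaced with its shape. The *recipe* of a node is its old sort.

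**Absorption.** Let $\lambda$ be a sort of class $A$ which is either a leaf, or unary with a slot of class $B\ne A$. No two nodes of sort $\lambda$ are adjacent, and we delete all of them. If $\lambda$ is a leaf, the slot it filled disappears. If $\lambda$ is unary, that slot takes class $B$ and receives the child of the deleted node. Each surviving node takes the sort given by its new shape. Its *recipe* consists of its old sort and the set of positions at which it had a child of sort $\lambda$.

**Loop removal.** Let $\lambda$ be unary, with class and slot class both equal to $A$. We delete all nodes of sort $\lambda$ and close up the gaps. The other sorts do not change.

In Section 3.3 leaves will also carry a tag as part of their sort. The new sort of a node remains a function of its recipe.

**Lemma 5** (Undoing a move). *Let $\varphi$ be uniform, and condition on the number of nodes with each recipe. Then $\varphi'$ is uniform, and $\varphi$ is recovered from $\varphi'$ and from uniform words with known letter counts, independent of $\varphi'$ and of one another.*

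- *For renaming and absorption, there is one word per new sort. It lists the recipes of the nodes of that sort.*
- *For the removal of $s>0$ loops, leaving $M$ slots of class $A$, there is one word with $s$ stars and $M-1$ bars. It lists the numbers of loops to insert in these slots.*

*The nodes or slots may be listed in any order that depends only on $\varphi'$.*

*Proof.* The recipe counts determine the census of $\varphi'$. Any forest with that census, together with any choice of the words, expands to exactly one forest with the original census and the given recipe counts. The correspondence is thus a bijection onto a Cartesian product. ∎

### 3.2. Drawing the recipe counts

Only absorption has random recipe counts. Their distribution is biased by the absence of cycles, but this bias involves at most two slots.

**Lemma 6** (Recipe counts). *Given the census of a uniform forest in binary, the recipe counts of an absorption can be sampled exactly in expected polynomial time.*

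*Proof.* Make the nodes distinguishable. Suppose there are $s$ nodes of sort $\lambda$, and let $X$ be the set of slots they fill. It is an $s$-subset of the slots of class $A$, none of which belongs to a node of sort $\lambda$.

The number of forests with a given $X$ is $s!$ times the number of forests on the contracted nodes. The number of contracted nodes in each class does not depend on $X$. By Lemma 4, the probability of $X$ is therefore proportional to the number $\mathrm{Fr}(X)$ of frames after contraction.

Such a frame contains at most two slots that were originally of class $A$. One is the slot $u\notin X$ chosen for $A$, if that class survives. The other is the slot chosen for $B$, if it happens to be some $v\in X$. Allow either of $u,v$ to be absent, in which case its condition is void. Let $\gamma(u,v)$ count the completions of $(u,v)$ to a frame by slots that were not of class $A$. Then

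$$\mathrm{Fr}(X)=\sum_{u,v}\gamma(u,v)\,\mathbf 1[u\notin X,\ v\in X].$$

Here $\gamma(u,v)$ does not depend on $X$. It is a determinant determined by the classes of the owners of $u$ and $v$.

We can thus draw $X$ in two steps. First draw $(u,v)$ with probability proportional to $\gamma(u,v)$ times the probability that a uniform $s$-subset avoids $u$ and contains $v$. Then draw $X$ uniformly subject to these two conditions.

Both steps can be performed on counts. For the first, group the pairs $(u,v)$ by their positions, by the sorts of their owners, and by whether the owners coincide. There are polynomially many groups, with explicit rational weights.

For the second, set the owners of $u$ and $v$ apart and group the other nodes by sort. Go through the positions $1,\dots,d$ and through the current groups. The number of nodes in a group whose slot at this position belongs to $X$ is hypergeometric. Draw it and split the group accordingly. The sizes of the final groups give the recipe counts. ∎

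### 3.3. Horton–Strahler orders

The *order* of a leaf is $0$. The order of any other node is the largest order of its children, increased by one if this maximum is attained more than once. A tree of order $s$ has at least $2^s$ leaves.

A *refined rule* is a rule together with the orders of its children. It determines the order of the node. The *refined profile* of a tree counts the uses of each refined rule. For trees with at most $N$ nodes it has at most $R(1+\log_2N)^d$ entries.

We contract a forest as follows. First we rename its nodes and give all leaves the tag $0$. Then we perform stages $s=0,1,\dots$, each with two parts.

**(a)** For each non-source class $A$ in turn, remove the loops of class $A$, and then absorb the other unary sorts of class $A$ one by one.

**(b)** Absorb the leaves with tag $s$, class by class. A node that loses its last slot receives the tag $s+1$.

Once the loops of class $A$ are gone, absorbing unary nodes of class $A$ does not alter the other unary nodes of that class. Moreover, part (a) never changes the class or the arity of a surviving node. Hence no unary non-root node remains after part (a).

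Part (a) preserves orders. Part (b) deletes exactly the leaves present at its beginning. It lowers the order of each surviving non-root node by one, by the following induction. A node all of whose children are leaves has order $1$ and becomes a leaf. At any other internal node, the children of maximal order survive and their orders drop by one.

Consequently, only the roots remain after $1+\lfloor\log_2N\rfloor$ stages, that is, after $O(m^2\log N)$ moves.

**Proposition 7** (Refined profile). *Given a realisable profile with $N$ nodes, the refined profile of a uniform tree with that profile can be sampled exactly in expected time $\mathrm{poly}(L,\log N)$.*

*Proof.* Attach a root above the tree. By Lemmas 5 and 6 we can draw, move after move, the recipe counts and censuses of the entire contraction.

Each slot of an intermediate forest is a slot of the original tree. Define its *colour* as the order of the subtree that hung from it originally. During part (a) of stage $s$, the colour of a slot equals $s$ plus the order of the subtree currently hanging from it. So when a move is undone, colours obey three rules:

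- a surviving slot keeps its colour;
- a slot that lost a leaf at stage $s$ has colour $s$;
- the slot of a reinserted unary node has the colour of the slot in which that node is inserted.

By backward induction, the colouring of each intermediate forest is determined by that forest and its place in the schedule.

We now go through the moves backwards, maintaining the census of sorts with coloured slots. For an absorption or a renaming, we need the number of nodes of each coloured sort that receive each recipe. List the nodes of each new sort with equal colourings consecutively. By Lemma 5, the required numbers are letter counts of intervals in a uniform word, and Lemma 3 provides them.

For a loop removal, list the slots of class $A$ by colour, and count the stars between the corresponding bars. After the first move has been undone, the coloured census gives the refined profile. ∎

## 4. Local access to trees with a given profile

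### 4.1. Chains

A *forest of chains* is a forest in which each root has one slot and every other node has at most one. We read it as a word by concatenating its chains, each from the root down. We assume that roots of different sorts have different source classes.

**Proposition 8** (Chains). *Consider a uniform forest of chains with a given census, conditioned on its roots being sorted by class. After an initialisation, the census of any prefix of its word can be queried. Both operations take expected polynomial time.*

*Proof.* Stage $0$ of the contraction reduces the forest to its roots. Let $w_0,\dots,w_T$ be the successive words. We draw all recipe counts by Lemma 6. The order of the roots in $w_T$ is independent of these counts and of the words of Lemma 5. Hence the conditioning just amounts to taking $w_T$ sorted.

In Lemma 5, list nodes and slots from left to right. Then $w_{t-1}$ is obtained by replacing each letter of $w_t$ with a word of the form $\kappa\lambda^j$, where $\kappa$ is its old sort and $j\ge0$.

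Suppose we know the census of a prefix of $w_t$. It tells us how long a prefix of each recipe word has been used, or how many slots of class $A$ have been passed. Lemma 3 then gives the census of the expansion of this prefix in $w_{t-1}$. Iterating, we obtain the census of its full expansion in $w_0$.

Now let $i<|w_0|$ be a length. For $t=T,\dots,0$, we find the longest prefix of $w_t$ whose full expansion has length at most $i$. We record its census and the next letter.

For $t=T$ this is a binary search in a sorted word. To pass from $t$ to $t-1$, expand the current prefix by one level and read off the expansion $\kappa\lambda^j$ of the next letter. Then perform a binary search over the prefixes of $\kappa\lambda^j$, computing one full expansion per test. At $t=0$ we have the prefix of length $i$. The procedure makes $O(T^2\log|w_0|)$ one-level expansions. ∎

Binary search on the number of root letters locates any individual chain. For each root class, we can therefore query the total census of its first $q$ chains, as well as the length and the prefixes of its $q$-th chain.

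### 4.2. Assembling the tree

**Theorem 9** (Prescribed rule counts). *Let a specification and a realisable profile with $N$ nodes be given, the profile being written in binary. The uniform distribution on trees with this profile admits local access in time $\mathrm{poly}(L,\log N)$.*

*Proof.* Draw the refined profile by Proposition 7. It remains to give access to a uniform tree with this refined profile, for which we use fresh randomness.

*Branches.* A node has at most one child of its own order. A *branch* is a maximal downward path of nodes of equal order. We read it as a word of refined rules. Its *type* $(s,B)$ consists of its order and the class of its top node. The other children of its nodes are the top nodes of its *side branches*, which have smaller orders.

Form the *branch tree*, in which the children of a branch are its side branches. We sort these children first into *groups*, according to the refined rule and the position from which they hang. Within a group we sort them from top to bottom. Let $\mathcal L_{s,B}$ list the branches of type $(s,B)$ in the preorder of the branch tree.

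The refined profile determines the length of each list, and the total letter counts of the lists of each order. Conversely, take any lists of class-consistent branches with these lengths and counts. They assemble into exactly one tree, by decreasing order. Indeed, once the branches of order greater than $s$ are placed, the places awaiting branches of type $(s,B)$ are known, and so is their relative preorder. Their number is the length of $\mathcal L_{s,B}$. By induction from the leaves, the orders in the assembled tree agree with its refined rules.

This bijection shows that the lists belonging to different orders are independent and uniform. For a given $s$, they form a forest of chains. A refined rule has a slot if it has a child of order $s$, and each member of $\mathcal L_{s,B}$ is given a root of a source class $\top_B$. We implement these forests, at most $1+\log_2N$ in number, by Proposition 8.

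*Counting across branches.* Let $\beta_1,\dots,\beta_h$ be a downward path from the root of the branch tree, so that $h\le1+\log_2N$. Suppose that the rank of each $\beta_i$ in its list is known, along with its place among its siblings.

Let $S$ be an initial segment of the children of $\beta_h$. Call a branch *initial* if it belongs to $S$ or is an earlier sibling of some $\beta_i$. Let $U$ consist of the initial branches and all their descendants. Then $U\cup\{\beta_1,\dots,\beta_h\}$ is a prefix of the preorder.

Within this prefix, every branch after $\beta_i$ is a descendant of $\beta_i$, and so has smaller order. It follows that the members of $U$ of type $(s,B)$ are the first $q_{s,B}$ entries of $\mathcal L_{s,B}$, for some $q_{s,B}$. We have

$$q_{s,B}=\#\{\text{initial branches of type }(s,B)\}+\#\{\text{side branches of type }(s,B)\text{ of members of }U\}.$$

The first term is read from the letter counts of the $\beta_i$. The second is read from the census of the first $q_{s',B'}$ entries of the lists with $s'>s$. We can thus compute all $q_{s,B}$ by decreasing $s$, with polynomially many calls to Proposition 8.

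This computation has two consequences.

1. If the child of $\beta_h$ following $S$ has type $(s,B)$, then its rank in its list is $q_{s,B}+1$. So we can extend the path by any child.
2. We know the total profile of $U$. Subtracting the totals for two choices of $S$ gives the total profile of the side subtrees in one group that hang from any interval of $\beta_h$.

*Queries.* Describe a node $v$ by the path $\beta_1,\dots,\beta_h$ leading to its branch, the nodes at which this path leaves each branch, and the position of $v$ on $\beta_h$. Rules, parents, children and lowest common ancestors are read directly from such descriptions, using consequence 1 to descend.

The subtree of $v$ consists of a suffix of $\beta_h$ and the side subtrees hanging from it. Its profile is given by consequence 2.

The ancestors of $v$ form a prefix of each $\beta_i$. Apart from the at most $h$ nodes at which the path changes branch, their other subtrees are side subtrees hanging from these prefixes, and consequence 2 applies. At the exceptional nodes we query the subtrees of the children individually. This answers queries of the third kind, and in particular gives the preorder rank of $v$.

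Finally, we convert a preorder rank into a description. The subtree of a node is an interval of ranks, which we can now compute. Binary search finds the lowest node of $\beta_1$ whose interval contains the given rank. Either this is the required node, or we enter the appropriate side branch and repeat. There are at most $1+\log_2N$ repetitions. ∎

## 5. Sampling the profile

By Theorem 9, local access to any distribution that is uniform given the profile reduces to drawing a single profile.

### 5.1. Boltzmann distributions

**Theorem 10** (Boltzmann distributions). *Let a specification be given, together with a positive rational point $z$ at which its generating function converges, and an integer $N\ge2$ in binary. Let $\Omega$ be a set of profiles with at most $N$ nodes, decidable in polynomial time, of Boltzmann probability $\pi>0$.*

*The Boltzmann distribution conditioned on $\Omega$ admits local access. Queries take time polynomial in $L$, $\log N$ and the bit length of $z$. Initialisation takes such a polynomial times $1/\pi$.*

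For example, let $\Omega$ only bound the number of nodes by $N$, and let $N$ be at least twice the expected number of nodes. Then $\pi\ge1/2$.

*Proof.* Put $b=\lceil\log_2N\rceil$. Let $\mathcal F$ be the family of trees of order at most $b$ whose branches have at most $2^b$ nodes. It contains every tree with at most $N$ nodes.

Mark each rule $\rho$ with a variable $w_\rho$. Let $T_s$ be the vector, indexed by classes, of the generating polynomials of such trees of order $s$. Give a refined rule of order $s$ the weight $w_\rho$ times the product of $T_o(C)$ over its children of order $o<s$ and class $C$.

Let $M_s(A,B)$ be the total weight of these rules of class $A$ having a child of order $s$ and class $B$. Let $E_s(A)$ be the total weight of those having no child of order $s$. Decomposing along the top branch gives

$$T_s=\sum_{\ell<2^b}M_s^\ell E_s=\prod_{j<b}\bigl(I+M_s^{2^j}\bigr)E_s .$$

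By repeated squaring, the generating polynomial of $\mathcal F$ is computed by a circuit of polynomial size with additions and multiplications only. Discard the gates equal to zero, and set $w_\rho=z^{a_\rho}$.

Each gate defines a distribution on exponent vectors, proportional to the values of its terms. A product gate corresponds to an independent sum, and a sum gate to a mixture. To sample the distribution at the output, place one token there and process the gates in reverse topological order.

- A product gate holding $c$ tokens sends $c$ tokens to each argument.
- A sum gate divides its tokens binomially, in proportion to the values of its arguments.

The numbers of tokens reaching the inputs $w_\rho$ form a Boltzmann profile conditioned on $\mathcal F$.

Token counts have polynomially many bits. We evaluate the gates in floating point, with exponents of polynomial length. As there is no subtraction, each gate increases the relative error by at most a constant factor. The logarithms of the gate values are therefore computable, and Lemma 2 applies to the binomial variates.

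We repeat until the profile lies in $\Omega$. Each attempt succeeds with probability at least $\pi$. Theorem 9 completes the proof. ∎

### 5.2. Exact parameters for a fixed specification

For real $r\ge0$, define the entropy

$$H(r)=\sum_\rho r_\rho\log\frac{n_{A_\rho}(r)}{r_\rho}.$$

It is concave and homogeneous of degree one. By (2) and Stirling's formula, $t(r)$ equals

$$e^{H(r)}\;\mathrm{Fr}(r)\prod_{n_C>0}n_C^{-1/2}\prod_{r_\rho>0}r_\rho^{-1/2}\tag{3}$$

up to a factor bounded in terms of $R$. We use three classical results.

- **(F1)** In fixed dimension, the integer points of a rational polytope can be counted in polynomial time [Bar94]. By bisection, one can then also draw a uniform one.
- **(F2)** A computable concave function with a polynomial modulus of continuity, such as $H$, can be maximised over a rational polytope within $2^{-p}$ in time polynomial in $p$ and the input length [GLS88].
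- **(F3)** Fix an integer matrix $M$. If $\{r:Mr\le b\}$ contains an integer point, then each of its points is within distance $O(1)$ of one, uniformly in $b$ [CGST86].

A specification is *well-founded* if it has finitely many objects of each composition.

**Theorem 11** (Exact parameters). *Fix a well-founded specification. Given $n\in\mathbb N^k$ in binary, one can decide whether objects of composition $n$ exist, and give local access to a uniform one, in time $\log^{O(1)}(2+|n|)$.*

*Proof.* All constants in this proof depend on the specification. No object contains two nested nodes of the same class with no atom between them, since that part could be repeated indefinitely. It follows that objects of composition $n$ have at most $\nu=O(|n|+2)$ nodes. We must draw $r$ with probability proportional to $t(r)$, and we do so by rejection from a piecewise constant envelope.

*Boxes.* Restrict each $r_\rho$ either to $\{0\}$ or to a dyadic interval $[2^j,2^{j+1}-1]$. Adding (1), the composition equations and $\sum r_\rho\le\nu$ gives polylogarithmically many disjoint polytopes $K$. Discard those having no integer point, and those on which $\mathrm{Fr}$ vanishes. No polytope remains exactly when there is no object.

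On each remaining $K$, formula (3) gives $t(r)\asymp g_Ke^{H(r)}$ for an explicit constant $g_K$. We ignore the coordinates that vanish on $K$. The first derivatives of $H$ on $K$ are then $O(\log\nu)$, and its second derivatives are $O(1)$.

*Tuning a box.* By (F2), compute a rational $x\in K$ maximising $H$ within $c\nu^{-2}$, for a small constant $c$. The tangent plane at $x$ is

$$\ell(r)=\sum_\rho r_\rho\log\frac{n_{A_\rho}(x)}{x_\rho}.$$

We claim that $\ell\le H(x)+1$ on $K$. Otherwise, moving a fraction $\theta$ of the way from $x$ to a violating point would increase $H$ by at least $\theta-O(\theta^2\nu^2)$. This exceeds $c\nu^{-2}$ for a suitable $\theta\asymp\nu^{-2}$.

Introduce the linear forms

$$\alpha_\rho=\frac{r_\rho}{x_\rho},\qquad\beta_\rho=\frac{n_{A_\rho}(r)}{n_{A_\rho}(x)},\qquad y_\rho=\sqrt{x_\rho}\,(\alpha_\rho-\beta_\rho).$$

On $K$ we have $\alpha_\rho,\beta_\rho\in[\frac12,2]$. Since $\sum_\rho x_\rho(\beta_\rho-\alpha_\rho)=0$,

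$$\ell(r)-H(r)=\sum_\rho x_\rho\Bigl(\alpha_\rho\log\frac{\alpha_\rho}{\beta_\rho}-\alpha_\rho+\beta_\rho\Bigr)=\sum_\rho y_\rho^2\,\Psi(\alpha_\rho,\beta_\rho),\tag{4}$$

where

$$\Psi(\alpha,\beta)=\int_0^1\frac{(1-\theta)\,d\theta}{\beta+\theta(\alpha-\beta)}.$$

On $[\frac12,2]^2$, the function $\Psi$ is Lipschitz and takes values in $[\frac14,1]$.

*Cells.* By (F3), $K$ has an integer point $r_0$ with $H(r_0)\ge H(x)-O(\log\nu)$. Choose $\Lambda\ge1$ with $\Lambda=O(\log\nu)$ so that

$$(\nu+1)^Re^{H(x)-\Lambda}\le e^{H(r_0)}.\tag{5}$$

Call $r\in K$ *relevant* if $H(r)\ge H(x)-\Lambda$. By (4), a relevant point satisfies

$$H(x)-\Lambda\le\ell(r)\le H(x)+1\qquad\text{and}\qquad|y_\rho|\le2\sqrt{\Lambda+1}.$$

Replace $\ell,\alpha_\rho,\beta_\rho,y_\rho$ with rational linear forms that agree with them within $1/\Lambda$ on $K$. Cut their ranges, enlarged by $1/\Lambda$, into intervals of length $1/\Lambda$. This gives $\Lambda^{O(1)}$ disjoint polyhedral *cells* covering the relevant points. By (4), $H$ varies by $O(1)$ on each cell. Thus $t$ is constant up to a bounded factor on the integer points of a cell.

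*Rejection.* Give each cell containing an integer point a *height* that bounds $t$ on it and is tight up to a constant factor. Give each $K$ itself a height of order $g_Ke^{H(x)-\Lambda}$, which bounds $t$ at its irrelevant points.

Let $E(r)$ be the sum of the heights of the polytopes containing $r$. Then $E\ge t$, and (5) shows that $\sum_rE(r)=O(\sum_rt(r))$.

To keep the numbers short, round the heights up to powers of two and divide them, as well as $t$, by the largest height. If there are $J$ polytopes, raise every height to at least $J^{-1}(\nu+1)^{-R}$. This at most doubles the total mass.

Using (F1), choose a polytope with probability proportional to its height times its number of integer points. Draw a uniform integer point $r$ in it, and accept with the computable probability $t(r)/E(r)$. The expected number of attempts is $O(1)$. Theorem 9 completes the proof. ∎

### 5.3. Exact parameters for large targets

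The exponent in Theorem 11 depends on the specification. By the infeasibility theorem of [BBD20], a bound polynomial in $L$ cannot hold for all targets unless $\mathrm{NP}=\mathrm{RP}$. We now show that it does hold for large targets in which all adjustable rules are frequent.

**Definition 12** (Regular targets). Let $P$ be the set of real $r\ge0$ that satisfy (1) and have composition $n$. Assume that $P$ is non-empty and bounded. A rule is *free* if $r_\rho$ is not constant on $P$. Let $x$ maximise $H$ on $P$, and put $N=\sum_\rho x_\rho$. The target $n$ is *$f$-regular*, where $0<f\le1$, if the following hold:

- every class has a free rule;
- the dependency graph formed by the free rules is strongly connected;
- $x_\rho\ge fN$ for every free rule.

Maximising $H$ is the dual form of the tuning problem of [BBD20]. When $x$ is positive, the Lagrange conditions say that the ratios $x_\rho/n_{A_\rho}(x)$ are the branching probabilities of a Boltzmann sampler. So $f$ is a lower bound on the tuned rule frequencies.

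**Theorem 13** (Large targets). *There is an absolute constant $c$ with the following property. Given a specification and an attainable $f$-regular target with $N\ge(2/f)^{L^c}$, one can give local access to a uniform object of composition $n$ in time $\mathrm{poly}(L,\log N)$. The number of parameters is unrestricted.*

The proof uses a Gaussian approximation at the point of maximal entropy, in the spirit of [BH10], together with the sequential lattice sampling of [Kle00].

*Proof.* Implied constants are now absolute. Cramer's rule bounds the vertices of $P$, so $\sum r_\rho\le\nu$ on $P$ for a known integer $\nu$ with $N\le\nu\le2^{\mathrm{poly}(L)}N$. Let $V$ be the direction space of $P$. The point $x$ lies in the relative interior of $P$, so the gradient of $H$ at $x$ vanishes on $V$.

*Relative fluctuations are small.* For $h\in V$, put $\eta_\rho=h_\rho/x_\rho$ for free rules and $\eta_\rho=0$ for the others. Put $\eta_C=n_C(h)/n_C(x)$. The negative Hessian of $H$ at $x$ is

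$$Q(h)=\sum_\rho x_\rho(\eta_\rho-\eta_{A_\rho})^2 .$$

Thus $|\eta_\rho-\eta_{A_\rho}|\le\varepsilon:=\sqrt{Q(h)/(fN)}$ for every free rule. Changing the sign of $h$ if necessary, assume that $\eta^*:=\max_C|\eta_C|$ equals $\eta_C$ for some class $C$.

By (1), each $\eta_C$ is a linear combination of the $\eta_\rho$ over the free rules having a child of class $C$. The weights are at least $f$ and sum to at most $1$. For every arc $D\to C$ of the dependency graph, we get

$$\eta^*-\eta_C\ \ge\ f(\eta^*-\eta_D)-\varepsilon .$$

Strong connectivity now gives $\eta_D\ge\eta^*-(2/f)^m\varepsilon$ for all $D$. Since $P$ is bounded, some free rule has $\eta_\rho\le0$. Hence $\eta^*\le((2/f)^m+1)\varepsilon$, and

$$\max_\rho|\eta_\rho|\le\kappa\sqrt{Q(h)/N},\qquad\kappa=(2/f)^{m+1}.\tag{6}$$

In particular, $Q$ is positive definite on $V$.

*The Gaussian core.* Put $\Lambda=8(R+m)\log(\nu+1)$. The *core* is the set of $r\in x+V$ with $Q(r-x)\le\Lambda$. For $c$ large enough, (6) shows that the core lies in $P$. Taylor's formula gives, on the core,

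$$H(r)=H(x)-\tfrac12Q(r-x)+O\bigl(\kappa^3Q(r-x)^{3/2}N^{-1/2}\bigr),\tag{7}$$

and the error term is at most $1$.

Compute a parametrisation $r=r_1+\sum_iu_iv_i$, with $u_i\in\mathbb Z$, of the integer points of $x+V$. The Hermite normal form provides vectors $v_i$ with entries at most $2^{\mathrm{poly}(L)}$. Gram–Schmidt orthogonalisation gives

$$Q(r-x)=\sum_iq_i(u_i-c_i)^2,\qquad0<q_i\le Q(v_i)\le\frac{2^{\mathrm{poly}(L)}}{fN},$$

where $c_i$ is an affine function of the $u_j$ with $j>i$. For $c$ large enough, $\sum_i\sqrt{q_i\Lambda}\le1$. Rounding the $c_i$ successively gives an integer point $r_0$ with $Q(r_0-x)\le1$. Strong connectivity ensures that $\mathrm{Fr}(r_0)\ge1$.

By (6), the algebraic factors in (3) vary by a bounded factor on the core. The Stirling corrections of the classes and free rules are negligible, and those of the other rules are constant. Consequently,

$$t(r)\asymp t(r_0)\,e^{-Q(r-x)/2}\qquad\text{at the integer points of the core.}\tag{8}$$

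Outside the core, concavity and (7) give $H(r)\le H(x)-\Lambda/2+1$. The usual bounds on multinomial coefficients give

$$t(r)\le\nu^me^{H(r)}\qquad\text{and}\qquad t(r_0)\ge(\nu+1)^{-R-m}e^{H(r_0)}.$$

By the choice of $\Lambda$, we obtain

$$t(r)\le t(r_0)\,(\nu+1)^{-R}\qquad\text{outside the core.}\tag{9}$$

*Rejection.* Draw the $u_i$ in decreasing order of $i$, each by rounding a normal variable of mean $c_i$ and variance $1/q_i$. This is done exactly by inverting the normal distribution function.

Put $Z=\prod_i\sqrt{2\pi/q_i}\ge1$. The probability of obtaining $r$ is

$$Z^{-1}e^{-Q(r-x)/2}\prod_i\int_{-1/2}^{1/2}e^{-q_i(u_i-c_i)\theta-q_i\theta^2/2}\,d\theta .$$

On the core, the last product is $\asymp1$, because $|q_i(u_i-c_i)|\le\sqrt{q_i\Lambda}$. The expectation of $Q(r-x)$ is at most $2R+1$, so the core has probability at least $1/2$.

Let $p$ be the equal mixture of this distribution and the uniform distribution on $\{0,\dots,\nu\}^R$. Set $t=0$ outside $P$. By (8) and (9), we have $t(r)\le C\,t(r_0)Z\,p(r)$ everywhere, for an absolute constant $C$. By (8) again, $\sum_rt(r)=\Omega(t(r_0)Z)$. Rejection from $p$ therefore succeeds after $O(1)$ attempts on average, and its acceptance probabilities are computable.

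It remains to note that the algorithm uses a rational approximation of $x$ in $P$. By (F2), (6), (7) and concavity, such an approximation can be computed to any polynomial number of bits. With enough bits, the form $Q$ changes by a factor arbitrarily close to $1$, and $Q(r-x)$ changes by at most $1$ on the core. This affects only the constants above. The output remains exact, since the acceptance test uses the true $t$ and the proposal actually drawn. Theorem 9 completes the proof. ∎

## 6. Applications

### 6.1. Words with prescribed letter counts

Write an unambiguous context-free grammar so that letters are emitted by leaves, and mark each letter with its own atom. For a fixed grammar, Theorem 11 gives a uniform word with exactly prescribed letter counts. Its $i$-th letter, and the letter counts of any factor, are available in polylogarithmic time. This extends the Dyck path generator of [BRY20] to every unambiguous language and to exact compositions.

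Reading all positions writes the word in time $n\log^{O(1)}n$. This should be compared with the bound $O(n^{1+k/2})$ of [BP10].

### 6.2. Sequences with prescribed transition counts

Take a directed graph whose arcs have multiplicities written in binary. Use its vertices as classes and its arcs as unary rules, and add one leaf rule at the final vertex. Theorem 9 gives local access to a uniform walk using each arc the prescribed number of times. The cost is polynomial in the size of the graph and the logarithm of the length. On a de Bruijn graph, this is a uniform shuffle of a sequence that preserves the counts of all factors of a given length.

### 6.3. Substitution-closed permutation classes

A substitution-closed class with finitely many simple permutations has a specification whose rules are inflations $\pi[\mathcal C_1,\dots,\mathcal C_j]$, see [AA05]. We can prescribe the length and the exact number of inflations of each kind.

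Let $v$ be the $i$-th leaf of the tree of a permutation $\sigma$. Then $\sigma(i)-1$ is the number of leaves in the subtrees that hang from ancestors of $v$ at positions with a smaller value of $\pi$. Queries of the third kind provide this number. Theorem 11 thus evaluates a uniform permutation of the class at any point in polylogarithmic time.

### 6.4. Parallel generation

Suppose that the bit stream of each variate is read from a shared random source, at an address given by the name of the variate. Stored values can then be recomputed, and no memory is needed between queries. Independent processors can generate different parts of the same object without communicating. Each query fixed in advance has the expected cost of an initialisation followed by a first query.
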